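# Worst-Case Rates of Adaptive Restart for Inertial Optimization Algorithms via Virtual Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nesterov's method is commonly restarted when the objective increases or when the gradient points against the last move. Whether these two tests, due to O'Donoghue and Candès, guarantee accelerated rates has been an open question. We answer it negatively. On strongly convex functions with condition number $\kappa\ge10$, the worst-case linear rate of the restarted method is exactly $1-1/\kappa$. This rate is attained in the plane and is slower than that of the gradient algorithm. On convex functions, restarting can degrade the $O(k^{-2})$ rate to $\Omega(k^{-3/2})$.

**Key words.** Inertia, Acceleration, Adaptive Restart, Lower Bounds.

## 1. Introduction

Many first-order algorithms are accelerated by *inertia*: the basic operation is applied at a point extrapolated from the last two iterates. For a convex function $f$ with an $L$-Lipschitz gradient, this gives Nesterov's method [13],
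$$y_k=x_k+\gamma_k(x_k-x_{k-1}),\qquad x_{k+1}=y_k-\tfrac1L\nabla f(y_k),$$
whose error is $O(k^{-2})$ for suitable parameters $\gamma_k\to1$. If $f$ is also $\mu$-strongly convex, resetting the inertia after every block of about $\sqrt\kappa$ iterations, with $\kappa=L/\mu$, gives a linear rate $1-c/\sqrt\kappa$.

As $\mu$ is seldom known, the reset is usually triggered online. The two standard triggers were introduced by O'Donoghue and Candès [14].

▪ The *function test* restarts when $f(x_{k+1})>f(x_k)$.

▪ The *gradient test* restarts when $\langle\nabla f(y_k),x_{k+1}-x_k\rangle>0$.

Both are free of parameters and very effective in practice. They are motivated in [14] by the study of a quadratic whose slowest eigenmode dominates. In that situation they fire at intervals of order $\sqrt\kappa$.

However, neither test has been shown to be accelerated in general. Two questions have remained open.

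1. *Does the restarted method attain a rate $1-c/\sqrt\kappa$ on strongly convex functions?* Bao, Chen, Li and Shen [3] proved linear convergence under the gradient test, without an accelerated rate. Su, Boyd and Candès [16] proved linear convergence of a continuous-time model under a third test, based on the speed of the iterates.
2. *Does it keep the $O(k^{-2})$ rate on convex functions?* Moursi, Pavlovic and Vavasis [12] proved that the gradient test does so in dimension one. Giselsson and Boyd [7] obtained guarantees for modified schemes.

The restart rules known to be accelerated, such as [1, 2, 6, 15], use other criteria.

**Contributions.** We show that the answer to both questions is no, for both tests.

For the first question, we determine the worst-case linear rate exactly (Theorem 3.4). It equals $1-1/\kappa$ for the function values, whereas the gradient algorithm achieves $(1-1/\kappa)^2$. The worst case is a single function on $\mathbb R^2$ on which no restart ever occurs.

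For the second question, we construct separable functions on which restarts occur too early (Theorem 4.1). The error after $n$ iterations is at least $L\|x_0-x^\star\|^2/(400\,n^{3/2})$. In the strongly convex case, merely halving the error can take $\Omega(\kappa^{2/3})$ iterations. These two bounds also hold for the speed test. To our knowledge, no lower bound excluding acceleration was known for these tests. All our lower bounds apply to FISTA [5], of which the iteration above is a special case.

Section 3 uses the characteristic polynomial of inertia and the terminology of Iutzeler and Hendrickx [9]. They regard a nonlinear iteration as affine at each step and convert its observed rate into a *virtual eigenvalue* of the underlying operator, from which they tune the inertia. Our planar example can be described by a similar conversion. We prescribe complex observed rates that the tests accept, compute the corresponding virtual eigenvalues, and realize them with a convex function.

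Planar rotating trajectories were used against the heavy-ball method by Goujaud, Taylor and Dieuleveut [8]. Moreau envelopes and Huber-type functions timed to a given schedule appear in recent lower bounds for the gradient algorithm [11, 17]. Our constructions are indebted to both.

Section 2 sets up the operators, the inertia sequences and the tests. Section 3 treats missed restarts and the first question. Section 4 treats premature restarts and the second.

## 2. Inertial Fixed-point Algorithms

### 2.1. Gradient Steps as Proximal Operators

Let $\mathcal F_{\mu,L}(\mathbb R^N)$, with $0\le\mu<L$, be the class of $\mu$-strongly convex functions that have an $L$-Lipschitz gradient and a minimizer $x^\star$. We write $f^\star=f(x^\star)$. Dividing $f$ by $L$ does not change the iterates, so in all proofs we take
$$L=1,\qquad \mathsf T=\mathsf I-\nabla f,\qquad \nu=\frac{\mu}{1-\mu}.$$

The following description of the class is classical. It follows from the identity $f^*=\varphi^*+\frac12\|\cdot\|^2$ and the duality between smoothness and strong convexity [4, Chaps. 12 and 18].

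**Lemma 2.1.** *A function $f$ is $\mu$-strongly convex with a $1$-Lipschitz gradient if and only if*
$$f(y)=\min_x\big\{\varphi(x)+\tfrac12\|x-y\|^2\big\}$$
*for some proper lower semicontinuous $\varphi$ such that $\varphi-\frac\nu2\|\cdot\|^2$ is convex. In this case, $f$ and $\varphi$ have the same minimizers and the same infimum, and*
$$x=\mathsf T(y)\iff y-x\in\partial\varphi(x),\qquad f(y)=\varphi(\mathsf Ty)+\tfrac12\|y-\mathsf Ty\|^2\le\varphi(y).\tag{2.1}$$

We call $f$ the *envelope* of $\varphi$.

### 2.2. Inertia Sequences

We set $\gamma_0=0$ and describe the parameters $\gamma_j\in[0,1)$, $j\ge1$, through
$$m_j=\frac{1+\gamma_j}{1-\gamma_j},\qquad\text{that is,}\qquad\gamma_j=\frac{m_j-1}{m_j+1}.$$

**Assumption 1.** $\gamma_1=0$, and for all $j\ge1$,
$$\frac23\le\Delta_j:=m_{j+1}-m_j\le\frac23+\frac{2}{9m_j}.$$

This assumption is in force throughout. It implies
$$m_j\ge\frac{2j+1}{3},\qquad \gamma_j\ge\frac{j-1}{j+2},\qquad \Delta_j<1.\tag{2.2}$$

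**Example 1.** The choice $\gamma_j=(j-1)/(j+2)$ gives $m_j=(2j+1)/3$ and $\Delta_j=2/3$.

The sequence used in [5, 13, 14] is also covered.

**Lemma 2.2.** *Let $t_0=1$ and $t_j=\frac12\big(1+\sqrt{1+4t_{j-1}^2}\big)$. Then $\gamma_j=(t_{j-1}-1)/t_j$ satisfies Assumption 1.*

The proof is given in Appendix A.

### 2.3. Restart Tests

> **Restarted Inertial Method**
>
> *Initialization:* $x_{-1}=x_0$, $j=0$.
>
> *At each iteration $k\ge0$:*
> $$y_k=x_k+\gamma_j(x_k-x_{k-1}),\qquad x_{k+1}=\mathsf T(y_k).$$
> **if** the test fires, $j\leftarrow0$ [Restart]; **else** $j\leftarrow j+1$.

The test is one of the following:

- **(F)** $f(x_{k+1})>f(x_k)$;
- **(G)** $\langle\nabla f(y_k),x_{k+1}-x_k\rangle>0$;
- **(S)** $j\ge2$ and $\|x_{k+1}-x_k\|<\|x_k-x_{k-1}\|$.

Test (S) is the speed test of [16], used here with the same reset as the other two. An *epoch* is the sequence of iterations from one restart to the next. The first two iterations of an epoch are plain gradient steps, so no test fires there.

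## 3. Missed Restarts and the Linear Rate

In this section $\mu>0$. We first bound the rate for arbitrary restarts. We then show that (F) and (G) do not improve this bound.

### 3.1. Convergence

Linear convergence without knowledge of $\mu$ is known [3, 10]. We include a short proof because we need the exact factor.

**Proposition 3.1.** *Let $f\in\mathcal F_{\mu,L}(\mathbb R^N)$. Whatever the restart times, for all $k\ge1$,*
$$f(x_k)-f^\star\le(1-1/\kappa)^{k-1}\,(f(x_0)-f^\star).$$

*Proof.* Assume $x^\star=0$ and $f^\star=0$, and put $a=1-\mu=1/(1+\nu)$. The function $h=\varphi-\frac\nu2\|\cdot\|^2$ is convex and $h(0)=0$.

Let $k\ge1$ and $e=y_k-x_k$. By (2.1), there is $u\in\partial h(x_{k+1})$ such that $x_{k+1}=a(x_k+e-u)$. Expanding the squares gives
$$\nu\|x_{k+1}\|^2+\|x_{k+1}-x_k\|^2=a\big(\nu\|x_k\|^2+\|e-u\|^2\big).$$
By convexity,
$$h(x_{k+1})\le h(ax_k)+\langle u,x_{k+1}-ax_k\rangle\le a\,h(x_k)+a\langle u,e-u\rangle.$$
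Let $E_k=\varphi(x_k)+\frac12\|x_k-x_{k-1}\|^2$. Adding half of the first relation to the second, and using $\|e\|\le\|x_k-x_{k-1}\|$, we get
$$E_{k+1}\le a\big(\varphi(x_k)+\tfrac12\|e\|^2-\tfrac12\|u\|^2\big)\le aE_k.$$
Finally, (2.1) gives $E_1=f(x_0)$ and $f(x_k)\le E_k$. ∎

### 3.2. Virtual Eigenvalues

We identify $\mathbb R^2$ with $\mathbb C$ and call $\zeta_k=x_k/x_{k-1}$ the *observed rate*. Suppose that no restart has occurred and that $\mathsf T$ acts on $y_k$ as multiplication by a number $\lambda_k$. Then
$$\lambda_k=\frac{\zeta_k\,\zeta_{k+1}}{(1+\gamma_k)\zeta_k-\gamma_k}.\tag{3.1}$$
For a constant real rate, this is the virtual eigenvalue used in [9]. It comes from the characteristic polynomial $z^2-(1+\gamma)\lambda z+\gamma\lambda$ of the inertial iteration.

The gradient test has a simple form in these terms.

**Lemma 3.2.** *Suppose that $x_k\ne0$ and $x_{k+1}=\lambda_ky_k$ with $\lambda_k\in(0,1)$. Then (G) fires if and only if $|\zeta_{k+1}-\frac12|>\frac12$.*

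*Proof.* We have $\nabla f(y_k)=(1/\lambda_k-1)x_{k+1}$ and
$$\langle x_{k+1},x_{k+1}-x_k\rangle=|x_k|^2\big(|\zeta_{k+1}|^2-\operatorname{Re}\zeta_{k+1}\big).\qquad∎$$

The disk $|\zeta-\frac12|\le\frac12$ is the one that contains the eigenvalues of firmly nonexpansive affine operators [9]. A real oscillating mode leaves it at each change of sign, which is why the test works in dimension one.

In contrast, a non-real root of the characteristic polynomial satisfies $|z|^2=\gamma\lambda\le(1+\gamma)\lambda/2=\operatorname{Re}z$, so it always lies in the disk. This suggests looking for a trajectory that turns around the minimizer. We choose its observed rates so that (3.1) is real.

**Lemma 3.3.** *Let $\omega\in(0,\pi/2)$ satisfy $\sin^2\omega=\mu$. Define $x_1=1$ and, for $k\ge2$,*
$$x_k=\zeta_kx_{k-1},\qquad\zeta_k=\Big(1-\frac1{m_k}\Big)\cos\omega\;e^{i\omega},\qquad y_k=x_k+\gamma_k(x_k-x_{k-1}).$$
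*Write $r_k=|x_k|$. Then:*

*i) for $k\ge2$, $x_{k+1}=\lambda_ky_k$, where*
$$\frac1{\lambda_k}=(1+\nu)(1+\eta_k),\qquad\eta_k=\frac{1-\Delta_k}{(m_k+1)(m_{k+1}-1)}>0;$$

*ii) $|\zeta_k-\frac12|<\frac12$ for $k\ge2$, the radii $r_k$ decrease to $0$, and $r_k^2\ge(1-\mu)^{k-1}k^{-3}$ for $k\ge1$;*

*iii) the sequence $b_k=(1+\nu)\eta_kr_{k+1}$, $k\ge2$, is nonincreasing.*

*Proof.* i) Since $2\cos\omega-e^{-i\omega}=e^{i\omega}$,
$$y_k=\Big(1+\gamma_k-\frac{\gamma_k}{\zeta_k}\Big)x_k=\frac{m_k}{m_k+1}\Big(2-\frac{e^{-i\omega}}{\cos\omega}\Big)x_k=\frac{m_k}{m_k+1}\,\frac{e^{i\omega}}{\cos\omega}\,x_k.$$
Hence $\lambda_k=\cos^2\omega\,(1+1/m_k)(1-1/m_{k+1})$. This is the stated value because $\cos^2\omega=1/(1+\nu)$.

ii) We have $|\zeta_k|^2=(1-1/m_k)\operatorname{Re}\zeta_k<\operatorname{Re}\zeta_k$ and $|\zeta_k|<\cos\omega$. By (2.2),
$$\Big(1-\frac1{m_k}\Big)^2\ge\Big(\frac{2k-2}{2k+1}\Big)^2\ge\Big(\frac{k-1}{k}\Big)^3,$$
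where the last step uses $(k-1)(2k+1)^2\le4k^3$. The product of these bounds telescopes.

iii) Assumption 1 gives
$$1-\Delta_{k+1}\le\tfrac13,\qquad1-\Delta_k\ge\tfrac13\Big(1-\frac2{3m_k}\Big),\qquad m_{k+1}-1\le m_k,\qquad m_{k+2}\ge m_k+\tfrac43.$$
Therefore
$$\frac{b_{k+1}}{b_k}\le\frac{1-\Delta_{k+1}}{1-\Delta_k}\cdot\frac{(m_k+1)(m_{k+1}-1)}{(m_{k+1}+1)\,m_{k+2}}\le\frac{m_k}{m_k+\frac23-\frac{8}{9m_k}}.$$
The last quotient is at most $1$ because $m_k\ge5/3$ for $k\ge2$. ∎

*Application in the setup of Example 1.* The observed rates and the virtual eigenvalues are
$$\zeta_k=\frac{2k-2}{2k+1}\sqrt{1-\mu}\;e^{i\omega},\qquad\lambda_k=(1-\mu)\,\frac{4k(k+2)}{(2k+1)(2k+3)}.$$
The operator thus approaches $(1-\mu)\mathsf I$, while the iterates contract only by a factor tending to $\sqrt{1-\mu}$.

### 3.3. Exact Worst-Case Rate

Part iii) of Lemma 3.3 allows a radial convex function to produce these eigenvalues. It remains to start the rotation from rest.

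**Theorem 3.4.** *Let $\kappa=L/\mu\ge10$. There exist $f\in\mathcal F_{\mu,L}(\mathbb R^2)$ and $x_0\ne x^\star$ such that neither (F) nor (G) ever fires, and*
$$\|x_k-x^\star\|^2\ge\frac{(1-1/\kappa)^k}{4k^3}\,\|x_0-x^\star\|^2\qquad\text{for all }k\ge1.\tag{3.2}$$
*Consequently, for either test and in every dimension $N\ge2$,*
$$\max_{f\in\mathcal F_{\mu,L}(\mathbb R^N),\;x_0}\ \limsup_{k\to\infty}\big(f(x_k)-f^\star\big)^{1/k}=1-\frac1\kappa.\tag{3.3}$$

*Proof.* Here $\mu\le1/10$ and $\nu\le1/9$. Let $(x_k)_{k\ge1}$ be the sequence of Lemma 3.3.

*Step 1: the function.* Define $\psi:[0,\infty)\to[0,\infty)$ by $\psi(0)=0$, with slope $b_k$ on $(r_{k+2},r_{k+1})$ for $k\ge2$ and slope $b_2$ on $(r_3,\infty)$. By Lemma 3.3, $\psi$ is convex, nondecreasing and $b_2$-Lipschitz, and $b_k\in\partial\psi(r_{k+1})$. Set
$$v=x_1-(1+\nu)x_2,\qquad\ell(x)=\psi(r_2)+\langle v,x-x_2\rangle,$$
$$h(x)=\max\{\psi(|x|),\ell(x)\},\qquad\varphi=h+\tfrac\nu2|\cdot|^2.$$
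Let $f$ be the envelope of $\varphi$.

*Step 2: $h(x)=\psi(|x|)$ when $|x|\le r_3$.* Put $B=1-1/m_2$. Assumption 1 gives $5/3\le m_2\le17/9$ and $7/3\le m_3\le2.7$. Hence
$$\tfrac25\le B\le\tfrac8{17},\qquad r_2\le B,\qquad r_3\le0.63\,B(1-\mu),\qquad\eta_2\le\tfrac3{32},\qquad b_2\le0.03.$$
Moreover $v=1-B-iB\tan\omega$ and $\tan^2\omega=\nu$, so
$$|v|\le1-B+\frac{B^2\nu}{2(1-B)}\le1.03-B,\qquad\langle v,x_2\rangle=B(\cos^2\omega-B)\ge B(0.9-B).$$
For $|x|\le r_3$, it follows that
$$\psi(|x|)-\ell(x)\ge-b_2r_2+\langle v,x_2\rangle-|v|\,r_3\ge B\,(0.22-0.37B)>0.$$
In particular $h(0)=0=\min h$, so $x^\star=0$ and $f^\star=0$.

*Step 3: the iterates.* Pick $w\in\partial h(x_1)$ and set $x_0=(1+\nu)x_1+w$. Then $\mathsf T(x_0)=x_1$ by (2.1), and in particular $x_0\neq0$. As $h$ is $0.63$-Lipschitz, $|x_0|<2$.

Next, $h(x_2)=\ell(x_2)$, so $v\in\partial h(x_2)$ and $x_1-x_2\in\partial\varphi(x_2)$. Since $\gamma_1=0$, this gives $\mathsf T(y_1)=x_2$.

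For $k\ge2$, Lemma 3.3 i) gives
$$y_k-x_{k+1}=\nu x_{k+1}+b_k\,\frac{x_{k+1}}{r_{k+1}}.$$
The last term is a subgradient of $\psi(|\cdot|)$ at $x_{k+1}$. By Step 2, this function is a minorant of $h$ that agrees with $h$ at $x_{k+1}$. The term is therefore also a subgradient of $h$, and $\mathsf T(y_k)=x_{k+1}$.

Thus $(x_k)$ is the trajectory of the method as long as no test fires.

*Step 4: the tests.* No test fires at $k=0$ or $k=1$. Let $k\ge2$. Test (G) does not fire, by Lemmas 3.2 and 3.3.

For (F), let $f_0$ be the envelope of $\varphi_0=\psi(|\cdot|)+\frac\nu2|\cdot|^2$. It is a nondecreasing function of $|x|$, and $f_0\le f$. The proximal operator of $\varphi_0$ maps the disk $|x|\le r_3$ into itself, and $\varphi=\varphi_0$ on that disk. Hence $f=f_0$ there, and
$$f(x_{k+1})=f_0(x_{k+1})\le f_0(x_k)\le f(x_k).$$

*Step 5: the rate.* Inequality (3.2) follows from Lemma 3.3 ii) and $|x_0|<2$. Since $f(x_k)-f^\star\ge\frac\mu2|x_k|^2$, the maximum in (3.3) is at least $1-1/\kappa$ for $N=2$. For $N>2$, add $\frac\mu2\|\cdot\|^2$ in the other coordinates and start them at $0$. Proposition 3.1 gives the reverse inequality. ∎

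**Remark 1.** The gradient algorithm with step $1/L$ satisfies $\|x_k-x^\star\|^2\le(1-1/\kappa)^{2k}\|x_0-x^\star\|^2$. As the target accuracy tends to zero, the restarted method therefore needs, in the worst case, twice as many iterations as the method it is meant to accelerate.

**Remark 2.** No restart occurs in this example. The lower bound (3.2) thus holds whatever the algorithm would do after a restart, and for any rule that can fire only when (F) or (G) does.

## 4. Premature Restarts and the Sublinear Rate

Because of the factor $k^{-3}$, the bound (3.2) concerns high accuracies. We now show that the tests can also fail in the opposite way, by firing too often, and that this slows the method from the start.

### 4.1. Lower Bounds

**Theorem 4.1.** *The following statements hold for each of the tests (F), (G) and (S).*

*i) For every $n\ge160$, there exist $N\le\sqrt n$, $f\in\mathcal F_{0,L}(\mathbb R^N)$ with a unique minimizer, and $x_0\ne x^\star$ such that*
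$$\min_{k\le n}f(x_k)-f^\star\ge\frac{L\,\|x_0-x^\star\|^2}{400\,n^{3/2}}.$$

*ii) For every $\kappa=L/\mu\ge220^3$, there exist $N$, $f\in\mathcal F_{\mu,L}(\mathbb R^N)$ and $x_0\neq x^\star$ such that*
$$f(x_k)-f^\star>\tfrac12\big(f(x_0)-f^\star\big)\qquad\text{for all }k\le\kappa^{2/3}/1210.$$

We have not tried to optimize the constants.

The function is separable. Its coordinates move down gentle slopes and reach a steep wall one after another. After $J$ iterations of an epoch, their speed is of order $J$. The coordinate that meets its wall adds a term of order $J^2$ to the objective, while each of the others removes a term of order $J$. One coordinate can thus reset the inertia of a number of coordinates proportional to $J$.

### 4.2. Construction

Fix an integer $q\ge1$ and a number $\nu\ge0$, and put
$$N=4q,\qquad J=160q,\qquad\text{assuming that}\qquad\nu N(J+1)^2\le\tfrac1{100}.\tag{4.1}$$

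**A scalar affine model.** Let $s_0=\delta_0=0$ and $p_0=1$, and define
$$\delta_{j+1}=\frac{\gamma_j\delta_j+p_j}{1+\nu},\qquad s_{j+1}=s_j+\delta_{j+1},\qquad p_{j+1}=1-\nu s_{j+1}.$$
These definitions imply
$$\delta_{j+1}=\gamma_j\delta_j+p_{j+1}.\tag{4.2}$$
So $-s_j$ is the inertial trajectory, started from $0$, for $\varphi(u)=u+\frac\nu2u^2$.

**Lemma 4.2.** *For $1\le j\le J+1$,*
$$1-\frac1{100N}\le p_j\le1,\qquad0.99\,\frac{j+2}{4}\le\delta_j\le j.$$
*Moreover, $\delta_{j+1}>\delta_j$ for $2\le j\le J$.*

*Proof.* By induction, $0<\delta_j\le j$. Indeed, these bounds up to index $j$ give $0\le s_j\le(J+1)^2$. Then (4.1) gives the bounds on $p_j$, and hence $0<\delta_{j+1}\le\delta_j+1$.

The lower bound on $\delta_j$ also follows by induction. We have $\delta_1=p_1\ge0.99$, and (2.2) and (4.2) give $\delta_{j+1}\ge0.99\big(\frac{j-1}4+1\big)$.

Finally, $\delta_j\le\frac38(m_j+1)$ for $2\le j\le J+1$. This holds for $j=2$ because $\delta_2=p_2\le1$. It propagates because
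$$\delta_{j+1}\le\tfrac38(m_j-1)+1\le\tfrac38(m_{j+1}+1).$$
Therefore $\delta_{j+1}-\delta_j=p_{j+1}-2\delta_j/(m_j+1)\ge0.99-0.75>0$. ∎

**Successive epochs.** Put $D=s_{J+1}$ and $\varrho=1-\nu D$. Lemma 4.2 gives
$$0.99\,J^2/8\le D\le(J+1)(J+2)/2,\qquad J+1\le0.06\,D.\tag{4.3}$$
For $1\le i\le N$ and $0\le j\le J+1$, define
$$\sigma(i,j)=D\sum_{t=0}^{i-2}\varrho^t+\varrho^{i-1}s_j.$$
This is the distance covered in the scalar model at step $j$ of epoch $i$, if every epoch has $J+1$ steps. It satisfies
$$1-\nu\sigma(i,j)=\varrho^{i-1}p_j\in[0.99,1].\tag{4.4}$$

Set
$$u_l=\sigma(l,J),\qquad c_l=1-\nu u_l=\varrho^{l-1}p_J.$$
Then $u_l\le lD$. We also have
$$u_{l+1}-u_l=\varrho^{l-1}(D-s_J)+\varrho^ls_J\ge0.99\,D,\qquad\sigma(i,J+1)-u_i\le J+1.$$
Together with (4.3), these inequalities give
$$u_l-\sigma(i,j)\ge0.93\,(l-i)D\qquad\text{for }l>i,\ 0\le j\le J+1.\tag{4.5}$$

**The function.** Let
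$$V=\frac{\gamma_J\delta_J}{p_J},\qquad K=\frac{V}{2+\nu}.$$
By (2.2) and Lemma 4.2, $V\ge0.99(J-1)/4>9N$. Also $0.49V\le K\le V/2$.

Let $f_l$ be the envelope of
$$\varphi_l(u)=c_l\max\{u,-Ku\}+\tfrac\nu2u^2,$$
and define
$$f(x)=\sum_{l=1}^Nf_l(x^{(l)}),\qquad x_0=(u_1,\dots,u_N).$$
By Lemma 2.1, $f\in\mathcal F_{\mu,1}(\mathbb R^N)$ with $\mu=\nu/(1+\nu)$. Its unique minimizer is $0$, and $f^\star=0$. For $\nu=0$, each $f_l$ is an asymmetric Huber function.

### 4.3. Restart Times

**Lemma 4.3.** *Under each of the tests (F), (G) and (S), each epoch $i\le q$ has exactly $J+1$ iterations. Its iterates $\xi_0,\dots,\xi_{J+1}$ satisfy:*

*i) $\xi_j^{(l)}=u_l-\sigma(i,j)$ if $l>i$, and also if $l=i$ and $j\le J$;*

*ii) $\xi_{J+1}^{(i)}=-Kc_i$;*

*iii) $\xi_j^{(l)}=0$ if $l<i$ and $j\ge1$.*

*Proof.* We argue by induction on $i$. We first compute the iterates of epoch $i$ in the absence of a restart, and then examine the tests.

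*The iterates.* At $j=0$, claim i) follows from the choice of $x_0$ or from the previous epoch.

Consider a later value $u=u_l-\sigma(i,j+1)$ proposed in i). It is nonnegative, by (4.5) or by the definition of $u_i$. Hence $\partial\varphi_l(u)$ contains
$$c_l+\nu u=\varrho^{i-1}p_{j+1},$$
where we used (4.4). By (4.2), this number equals the extrapolated coordinate minus $u$. So (2.1) proves i).

In particular $\xi_J^{(i)}=0$, and the next extrapolated value of this coordinate is $-\gamma_J\varrho^{i-1}\delta_J=-Vc_i$. Since
$$-Vc_i+Kc_i=-(1+\nu)Kc_i=\varphi_i'(-Kc_i),$$
claim ii) follows.

For $l<i$, the coordinate $\xi_0^{(l)}$ is $0$ or $-Kc_l$. Both values belong to $\partial\varphi_l(0)=[-Kc_l,c_l]$, so $\xi_1^{(l)}=0$. Since $\gamma_1=0$, the coordinate then stays at $0$. This proves iii).

*No test fires before $\xi_{J+1}$.* Consider the step from $\xi_j$ to $\xi_{j+1}$, with $1\le j<J$. The coordinates $l<i$ do not move. The others decrease, remain nonnegative, and have a positive gradient component at the extrapolated point. Since each $f_l$ is nondecreasing on $[0,\infty)$, neither (F) nor (G) fires. Test (S) does not fire because $\delta_{j+1}>\delta_j$ for $j\ge2$.

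*Every test fires at $\xi_{J+1}$.* In this step, each coordinate $l>i$ decreases by
$$\varrho^{i-1}\delta_{J+1}=\varrho^{i-1}(\gamma_J\delta_J+p_{J+1})\le(V+1)c_i.$$
Its gradient component at the extrapolated point is $\varrho^{i-1}p_{J+1}\le c_i$. In addition, $f_l'\le\varphi_l'$ on $(0,\infty)$ and $\varphi_l'(\xi_J^{(l)})=c_i$. So $f_l$ decreases by at most $(V+1)c_i^2$.

Coordinate $i$ moves from $0$ to $-Kc_i$, with gradient component $-(1+\nu)Kc_i$. By (2.1), $f_i(-Kc_i)=K^2c_i^2/2$.

Consequently, both $f(\xi_{J+1})-f(\xi_J)$ and the inner product in (G) are at least
$$c_i^2\Big(\frac{K^2}{2}-(N-1)(V+1)\Big)\ge c_i^2\,(0.12\,V^2-NV)>0.$$

In the preceding step, every coordinate $l\ge i$ moved by $\varrho^{i-1}\delta_J\ge Vc_i$. Hence
$$\|\xi_{J+1}-\xi_J\|^2-\|\xi_J-\xi_{J-1}\|^2\le c_i^2\big(K^2-V^2+(N-1)(2V+1)\big)<0,$$
and (S) fires as well. ∎

### 4.4. Proof of Theorem 4.1

Let $k\le160q^2$. By Lemma 4.3, $x_k$ belongs to one of the first $q$ epochs. By (4.5),
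$$x_k^{(l)}\ge0.93\,(l-q)D\qquad\text{for }l>q.$$
As $\varphi_l(u)\ge c_lu$, we have $f_l(u)\ge c_lu-c_l^2/2$. Since $c_l\in[0.99,1]$ and $D>3000$, this gives $f_l(x_k^{(l)})\ge0.9\,(l-q)D$ for $l>q$. All the $f_l$ are nonnegative, so
$$f(x_k)\ge0.9\,D\,\frac{3q(3q+1)}{2}\ge4q^2D.\tag{4.6}$$

At the initial point, $f_l(u_l)\le\varphi_l(u_l)\le u_l\le lD$. Therefore
$$f(x_0)\le2q(4q+1)D,\qquad\|x_0\|^2\le D^2\sum_{l=1}^{4q}l^2\le30\,q^3D^2.\tag{4.7}$$

i) Take $\nu=0$ and $q=\lceil\sqrt{n/160}\,\rceil$. Then $n\le160q^2$ and $q\le\sqrt{n/40}$, so $N\le\sqrt n$. By (4.3), $D\le13041\,q^2$. For $k\le n$, (4.6) and (4.7) give
$$\frac{f(x_k)}{\|x_0\|^2}\ge\frac{2}{15\,qD}\ge\frac1{10^5q^3}\ge\frac{1}{400\,n^{3/2}}.$$

ii) Take $\nu=1/(\kappa-1)$ and $q=\lfloor\kappa^{1/3}/220\rfloor\ge1$. Condition (4.1) holds because $400\cdot161^2q^3\le\kappa-1$. Since $q\ge\kappa^{1/3}/440$, we have $160q^2\ge\kappa^{2/3}/1210$. For $k\le160q^2$, (4.6) and (4.7) give
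$$\frac{f(x_k)}{f(x_0)}\ge0.9\cdot\frac{3(3q+1)}{4(4q+1)}\ge0.9\cdot\frac9{16}>\frac12.\qquad∎$$

**Remark 3.** Some implementations discard the iterate that triggers the test and restart from the previous one. Theorem 4.1 holds for them too. It suffices to take $D=s_J$. Relations (4.3)–(4.5) are unchanged, and coordinate $i$ now starts epoch $i+1$ at $0$.

## 5. Conclusion

We showed that the function and gradient restart tests do not guarantee acceleration, for two separate reasons. A rotating trajectory can keep its observed rate inside the disk that the tests accept, and the linear rate is then exactly $1-1/\kappa$. A single coordinate can also reset the inertia of all the others, and the $O(k^{-2})$ rate is then lost. Hence the guarantee of [12] does not extend to arbitrary dimension, even for separable functions.

These are worst-case statements, and they are compatible with the good practical behavior of the tests. We have not determined whether $3/2$ is the exact exponent in the convex case, nor the exact linear rate under the speed test. Our examples are not quadratic, and the worst case over quadratic functions is not settled here.

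## Appendix A. Proof of Lemma 2.2

Since $t_0=1$, we have $\gamma_1=0$. Put $w_j=t_j+t_{j-1}>2$ and $d_j=t_j-t_{j-1}$. The relation $t_j^2-t_{j-1}^2=t_j$ reads $w_jd_j=(w_j+d_j)/2$. Hence
$$d_j=\frac12+\frac1{4w_j-2},$$
$$m_j=\frac{w_j-1}{d_j+1}=\frac{(w_j-1)(2w_j-1)}{3w_j-1}=\frac{2w_j}3-\frac79+\frac{2}{9(3w_j-1)}.$$
As $w_{j+1}-w_j=d_j+d_{j+1}$, it follows that
$$\Delta_j=\frac23\,(d_j+d_{j+1})\Big(1-\frac1{(3w_j-1)(3w_{j+1}-1)}\Big).$$

For the upper bound, $d_j+d_{j+1}\le1+1/(2w_j-1)$ and $m_j\le(2w_j-1)/3$. These give $\Delta_j\le\frac23+\frac2{9m_j}$.

For the lower bound, $d_j+d_{j+1}\ge(4w_j-1)/(4w_j-2)$ and $(3w_j-1)(3w_{j+1}-1)\ge4w_j-1$. Therefore
$$\Delta_j\ge\frac23\cdot\frac{4w_j-1}{4w_j-2}\Big(1-\frac1{4w_j-1}\Big)=\frac23.\qquad∎$$
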